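\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,xspace}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\EUF}{\ensuremath{\mathcal{EUF}}\xspace}
\newcommand{\ue}{\underline e}
\newcommand{\uz}{\underline z}
\newcommand{\uy}{\underline y}
\newcommand{\ua}{\underline a}
\newcommand{\uxi}{\underline\xi}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\ite}{\mathsf{ite}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\ok}{\mathsf{ok}}
\newcommand{\out}{\mathsf{out}}

\begin{document}

\title[Uniform Interpolants in \EUF in Polynomial Time]{Uniform Interpolants in \EUF:\\ a Polynomial Algorithm and Tight Size Bounds}
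\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known algorithms for uniform interpolation in the theory of equality over uninterpreted symbols (\EUF) have at least exponential worst-case output, even on conjunctions of literals and even in DAG form. We give a polynomial-time algorithm, which also accepts conjunctions of Horn clauses. On an input of size $n$ it returns a DAG with if-then-else terms that has $O(n^2)$ terms and atoms, which is optimal, and total size $O(n^2\log n)$. Without if-then-else terms the worst-case size is shown to be $2^{\Theta(n\log n)}$, with or without sharing. For arbitrary quantifier-free inputs it is $2^{\Theta(n)}$ with such terms and $2^{\Theta(n\log n)}$ without. The lower bounds are unconditional and use one binary function symbol and one quantified variable.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

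The theory \EUF of equality over uninterpreted symbols is a basic component of SMT solvers and of the model checkers built on them. It does not eliminate quantifiers, but it has a substitute. Every existential formula $\exists\ue\,\phi(\ue,\uz)$ has a strongest quantifier-free consequence in the variables $\uz$, called its \emph{uniform interpolant} (UI) or \emph{cover} \cite{GM,CGG}. The UI is an interpolant for all entailments with premise $\phi$ that share only the $\uz$, and it allows exact reachability analysis of infinite-state systems \cite{MSCS}.

Deciding satisfiability of a conjunction of literals in \EUF takes almost linear time \cite{DST}. Computing its UI has been far more expensive. The superposition procedure of Calvanese, Ghilardi, Gianola, Montali and Rivkin \cite{CGG} comes with a doubly exponential bound. Ghilardi, Gianola and Kapur \cite{GGK} reduced this to a single exponential by two algorithms with compressed output, one based on DAGs and the other on conditional DAGs. Both have exponential worst cases, and those authors ask for which classes of formulae UIs can be computed in polynomial time. Unary signatures were known to form such a class.

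We show that polynomial time suffices for \emph{all} conjunctions of literals, and even of Horn clauses, in every signature. The output is a single DAG in which a term may be defined by cases, as $\ite(C,t,t')$. This is the if-then-else construct that SMT solvers accept natively. We also show that the construct cannot be dispensed with, and we determine the worst-case sizes as follows, for inputs of size $n$ in a signature with a symbol of arity at least two.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|c|c}
input & output without $\ite$ & DAG with $\ite$\\ \hline
literals or Horn clauses & $2^{\Theta(n\log n)}$ & $\Theta(n^2)$ terms and atoms, size $O(n^2\log n)$\\
any quantifier-free formula & $2^{\Theta(n\log n)}$ & $2^{\Theta(n)}$
\end{tabular}
\end{center}

The bounds without $\ite$ hold for both strings and DAGs. The factor $\log n$ in the upper right entry is due to Boolean connectives alone. It disappears if some Boolean values are specified by a constraint instead of being computed, and the total size is then $\Theta(n^2)$. We do not know whether it can be removed for ordinary DAGs with $\ite$.

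The algorithm rests on the following observation. To evaluate the UI in a given structure, it is enough to run congruence closure and to consult the structure whenever all arguments of a function symbol have become known elements. Each literal causes at most one such query. The terms queried vary with the structure, and there can be factorially many of them overall. However, the term queried at a given step can be \emph{selected} by $\ite$, so that one small DAG describes all runs.

Section~\ref{sec:prelim} fixes notation and the output format. Section~\ref{sec:closure} describes the procedure that works in one structure, and Section~\ref{sec:symbolic} turns it into a DAG. Correctness and the upper bounds are proved in Section~\ref{sec:correct}, and the lower bounds in Section~\ref{sec:lower}. Section~\ref{sec:concl} concludes.

\medskip
\noindent\textbf{Related work.}
Covers were introduced in verification by Gulwani and Musuvathi \cite{GM}. Their existence in \EUF amounts to the existence of a model completion \cite{CGG}, which goes back to Winkler \cite{Win}; see also Je\v r\'abek \cite{Jer}. Sofronie-Stokkermans \cite{SS} extends UIs to the elimination of function symbols in theory extensions, using the algorithms of \cite{CGG,GGK} as subroutines. The e-graph method of \cite{QEL} is fast but may leave variables uneliminated. We know of no earlier subexponential construction of exact UIs beyond unary symbols.

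The idea of executing a decision procedure symbolically, so as to obtain a polynomial shared expression, is due to Lahiri, Ball and Cook \cite{LBC}. Their expression is a Boolean combination of a given set of predicates. Theorem~\ref{thm:plainlower} shows that no small set of ordinary predicates suffices for UIs. Nested $\ite$ terms were used to encode function applications by Bryant, German and Velev \cite{BGV}. The congruence closure part of our procedure follows \cite{DST,NO}, and its completeness proof is a model construction of the kind used in \cite{GGK}.

\section{Preliminaries}\label{sec:prelim}

As in \cite{GGK}, equality is the only predicate symbol. The variables $\ue$ are to be eliminated and the \emph{parameters} $\uz=z_0,z_1,\dots$ are to be kept. Individual constants are counted among the parameters, so function symbols have positive arity. Arities need not be bounded. A \emph{constraint} is a conjunction of literals. A \emph{Horn formula} is a conjunction of clauses with at most one positive literal each, so every constraint is a Horn formula.

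\subsection{Uniform Interpolants}

Let $\phi(\ue,\uz)$ be quantifier-free. A quantifier-free $\psi(\uz)$ is a \emph{UI} of $\exists\ue\,\phi$ if $\phi\to\psi$ is valid, and $\psi\to\theta$ is valid for every quantifier-free $\theta(\uz,\uy)$ such that $\phi\to\theta$ is valid. It is unique up to equivalence.

A \emph{point} is a structure $\cM$ together with values $\ua$ in $\cM$ for the parameters. The point is \emph{extendable} (for $\phi$) if $\cM$ has an extension $\cN$ with $\cN\models\exists\ue\,\phi(\ue,\ua)$. Since quantifier-free formulae keep their truth values in extensions, the Cover-by-Extensions Lemma of \cite{CGG} (see \cite[Lemma~5.1]{GGK}) can be stated as follows.

\begin{lemma}\label{lem:cover}
A quantifier-free formula $\psi(\uz)$ is a UI of $\exists\ue\,\phi(\ue,\uz)$ iff it is true exactly at the extendable points.
\end{lemma}

\subsection{Problem Statement}

An \emph{$\ite$-DAG} is a finite acyclic graph with two kinds of nodes.
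\begin{itemize}
\item[-] A \emph{term node} is a variable, an application $f(t_1,\dots,t_h)$, or $\ite(C,t,t')$. Here $t_i,t,t'$ are term nodes and $C$ is a formula node.
\item[-] A \emph{formula node} is an atom $t=t'$ between term nodes, is $\top$ or $\bot$, or is a negation, binary conjunction or binary disjunction of formula nodes.
\end{itemize}
One formula node is the output. The value of $\ite(C,t,t')$ is that of $t$ if $C$ is true, and that of $t'$ otherwise. Thus an $\ite$ node is an explicit definition of a new symbol $y$ by the two clauses $C\to y=t$ and $\neg C\to y=t'$. Every $\ite$-DAG denotes an ordinary quantifier-free formula: undo the sharing, and repeatedly replace an atom $A[\ite(C,t,t')]$ by $(C\wedge A[t])\vee(\neg C\wedge A[t'])$.

The \emph{size} of an $\ite$-DAG is its number of nodes and edges. Its \emph{theory size} counts only the term nodes, the atoms, and the edges to their arguments. A \emph{plain DAG} is one without $\ite$ nodes. The \emph{length} of a formula is its number of symbols as a string.

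The size $n$ of an input is its number of atoms and connectives plus the size of a plain DAG holding its terms. This is at most proportional to its length. Our problem is to find, given $\exists\ue\,\phi$, a small representation of its UI.

\begin{example}
The UI of $\exists e\,\bigl(f(e,z_1)=s_1\wedge f(e,z_2)=s_2\wedge g(f(e,z_0))=t\bigr)$ is
\[
(z_1=z_2\to s_1=s_2)\;\wedge\;\bigl(z_0=z_1\vee z_0=z_2\to g(\ite(z_0=z_1,s_1,s_2))=t\bigr).
\]
One application of $g$ stands for both $g(s_1)$ and $g(s_2)$.
\end{example}

\subsection{Flat Horn Formulae}

Name every application in a Horn formula by a new existential variable. This gives an equivalent existential formula of size $O(n)$ whose conjuncts have the forms
\begin{align}
&f(a_1,\dots,a_h)=a, \tag{F}\\
&a_1=b_1\wedge\dots\wedge a_h=b_h\to a=b, \tag{D}\\
&\neg(a_1=b_1\wedge\dots\wedge a_h=b_h), \tag{N}
\end{align}
where $h\geq1$ and the letters $a,b,a_j,b_j$ range over $\ue\cup\uz$. A unit clause $a=b$ is written as $a=a\to a=b$. In the next two sections $\phi$ has this form.

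\section{The Closure Procedure}\label{sec:closure}

The procedure of this section decides whether a given point $(\cM,\ua)$ is extendable. It uses the following data, which depend on $\phi$ only.

\emph{Rows.} A literal (F) gives the row $(f;a_1,\dots,a_h;a)$, with \emph{head} $f$, \emph{arguments} $a_j$ and \emph{target} $a$. A clause $C$ of the form (D) gives two rows, $(g_C;a_1,\dots,a_h;a)$ and $(g_C;b_1,\dots,b_h;b)$, where $g_C$ is a new $h$-ary symbol.

\emph{Items and triples.} The items are the variables, the parameters, the heads, and new objects $\rho_1,\dots,\rho_{h-1}$ for each row $\rho=(g;a_1,\dots,a_h;a)$. Put $\rho_0=g$ and $\rho_h=a$. The triples of $\rho$ are $(\rho_{j-1},a_j,\rho_j)$ for $1\le j\le h$.

\emph{Instructions.} There is one for each parameter $z$, with no arguments and with target $z$. There is one for each literal (F), with the arguments and target of its row. The rows of (D) have no instructions.

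Fix $\nu=O(n)$, with $\nu\geq2$, that bounds the numbers of items, of triples and of instructions.

\subsection{The Rules}

A \emph{state} consists of an equivalence relation $\sim$ on the items, an \emph{injective} partial map $\val$ from the $\sim$-classes to $|\cM|$, a set of \emph{live} triples and a set of \emph{pending} instructions. The value of an item is the value of its class. Initially $\sim$ is the identity, $\val$ is empty, all triples are live and all instructions are pending.

To \emph{merge} two classes, do nothing if they coincide. If they are distinct and both have values, \emph{fail}. Otherwise replace them by their union, which inherits the value if there is one. A \emph{collision} is a pair of distinct live triples $(u,v,w)$, $(u',v',w')$ with $u\sim u'$ and $v\sim v'$. The following rules are applied in any order.

\begin{itemize}
\item[(1)] \framebox{\emph{Evaluation Rule}:} Take a pending instruction all of whose arguments have values, and remove it from the pending set. Its \emph{result} $m$ is the value of $z$ at the point if it is the instruction of a parameter $z$, and is $f^{\cM}(\val(a_1),\dots,\val(a_h))$ if it comes from (F). Let $a$ be its target.
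\begin{itemize}
\item[(1.i)] If some class has value $m$, merge it with the class of $a$.
\item[(1.ii)] Otherwise, fail if $a$ has a value, and give the value $m$ to the class of $a$ if it has none.
\end{itemize}
\item[(2)] \framebox{\emph{Collision Rule}:} Take a collision $(u,v,w)$, $(u',v',w')$. Remove the first triple from the live set, and merge the classes of $w$ and $w'$.
\end{itemize}

Both rules keep $\val$ injective, and the value of an item never changes once it is defined. A run is \emph{maximal} if it fails or reaches a state in which no rule applies. A maximal run \emph{accepts} if it does not fail and, in its last state, no clause (N) has $a_j\sim b_j$ for all $j$.

\begin{proposition}\label{prop:term}
A run applies each rule at most $\nu$ times.
\end{proposition}

\begin{proof}
Rule (1) uses up an instruction and Rule (2) uses up a triple.
\end{proof}

\begin{example}
For $f(e,z_1)=z_2\wedge f(e,z_3)=z_4$ the triples are $(f,e,\rho_1)$, $(\rho_1,z_1,z_2)$, $(f,e,\rho'_1)$ and $(\rho'_1,z_3,z_4)$. Rule (1) loads the parameters and merges those with equal values. Rule (2) merges $\rho_1$ with $\rho'_1$. If $z_1=z_3$ holds at the point, a second collision merges $z_2$ with $z_4$, and this fails unless $z_2=z_4$ holds too. The item $e$ never gets a value, so $f^{\cM}$ is never consulted.
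\end{example}

If there are no parameters, Rule (1) never applies and the runs do not depend on the point. The algorithm then outputs $\top$ or $\bot$ according to the verdict of a run. From now on we assume that $z_0$ exists.

\section{The Symbolic Algorithm}\label{sec:symbolic}

We now build an $\ite$-DAG $D_\phi(\uz)$ that carries out a maximal run at whatever point it is evaluated. It has $4\nu$ layers, one for each \emph{round} of the schedule below. Put $L=\lceil\log_2\nu\rceil$.

\subsection{The Schedule}

Order the items, triples and instructions arbitrarily. We keep a set of \emph{marked} items, initially all of them, and we mark one item of the union whenever two distinct classes are united. A collision \emph{involves} an item $x$ if its first components or its second components are equivalent to $x$. Unless the run has failed, a round does the first of the following that is possible.
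\begin{itemize}
\item[(a)] Apply Rule (1) to the first instruction to which it applies.
\item[(b)] Take the first marked item $x$. If some collision involves $x$, apply Rule (2) to one such collision. Otherwise unmark $x$.
\item[(c)] Do nothing.
\end{itemize}

\begin{lemma}\label{lem:schedule}
After $4\nu$ rounds the run is maximal.
\end{lemma}

\begin{proof}
Every collision involves a marked item. This holds initially, and it is preserved when an item involved in no collision is unmarked. A new collision arises only from a union, and then its first or second components lie in the united class, which contains a marked item. Hence no rule applies when case (c) is reached. There are fewer than $\nu$ unions, so fewer than $2\nu$ rounds unmark an item. By Proposition~\ref{prop:term}, at most $2\nu$ rounds apply a rule.
\end{proof}

\subsection{Encoding a Round}\label{subsec:round}

We call formula nodes \emph{bits}. A set of items, triples or instructions is a vector of at most $\nu$ bits, and a chosen object is a singleton set. The state is encoded by
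\begin{itemize}
\item[-] an $L$-bit \emph{label} for each item, two items having the same label iff they are equivalent;
\item[-] the sets of valued items, marked items, live triples and pending instructions, and a bit that stays true once the run has failed;
\item[-] a term node $V_x$ for each item $x$, which denotes $\val(x)$ whenever $x$ has a value.
\end{itemize}
In the initial state all bits are constants and every $V_x$ is $z_0$. The following operations have the indicated sizes.
\begin{itemize}
\item[(i)] Test a set for emptiness or take its first element: $O(\nu)$, by prefix disjunctions.
\item[(ii)] Follow the fixed incidences of $\phi$: $O(n)$. For example, pass from a chosen instruction to its target, from a set of items to the triples whose second component lies in it, or from the valued items to the instructions all of whose arguments are valued.
\item[(iii)] Read the label of a chosen item, find all items with a given label, or overwrite the labels on a set of items: $O(\nu L)$.
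\item[(iv)] Read $V_x$ for a chosen $x$, by a chain of $\ite$ nodes, or overwrite the $V_x$ on a set of items, by one $\ite$ node per item: $O(\nu)$.
\end{itemize}

A merge takes a bounded number of these operations. It reads the two labels, finds the two classes, and tests for coincidence and failure. It then writes one of the two labels, and the inherited value if any, on the union.

For Rule (1), create the node $f(V_{a_1},\dots,V_{a_h})$ for every literal (F). A chain of $\ite$ nodes selects the result $R$ of the chosen instruction from among these nodes and the parameters. The atoms $R=V_x$, conjoined with the bits saying that $x$ is valued, give the class with value $R$, if there is one. The rest of the rule again takes a bounded number of operations (i)--(iv).

The alternatives within a round are all built, one after the other. An alternative is switched off by conjoining its write sets with a bit that says whether it applies. So a round has size $O(nL)$ and theory size $O(n)$, apart from the search for a collision in case (b).

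\subsection{Finding a Collision}

Comparing all pairs of triples would cost a further factor of $\nu$. Instead we sort the triples once every $L$ rounds and keep track of what has changed since. We use the result of Ajtai, Koml\'os and Szemer\'edi \cite{AKS} that sorting networks on $\nu$ inputs with $O(\nu\log\nu)$ comparators can be constructed in polynomial time.

\begin{lemma}\label{lem:search}
Consider a block of at most $L$ consecutive rounds. Using $O(\nu L^2)$ Boolean connectives for the whole block, one can, in each of its rounds, decide whether a collision involves the chosen item $x$ and choose one if so.
\end{lemma}

\begin{proof}
We look for collisions whose first components are equivalent to $x$. A second copy of the construction, with the components exchanged, finds the others.

At the start of the block, sort the triples by the labels of their second components. Each comparator needs $O(L)$ connectives, for a total of $O(\nu L^2)$. Keep, for each comparator, the bit saying whether it swapped its inputs. Also keep bits $b_i$ saying that positions $i$ and $i+1$ of the sorted list carry the same label. With the swap bits, any bit vector indexed by the triples can be moved into sorted order, or back, using $O(1)$ connectives per comparator, that is, $O(\nu L)$ in all.

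For each round $s$ of the block, keep the set $U_s$ of items of the class created by a union in that round, with $U_s=\emptyset$ if there was no union. Every current class was either a class at the start of the block or is one of the $U_s$. Conversely, each of these sets is contained in a current class. Hence
\begin{equation}\label{eq:block}
v\sim v'\quad\text{iff}\quad v,v'\text{ were equivalent at the start of the block or lie in a common }U_s.
\end{equation}

In a given round, compute the set $P$ of live triples whose first component is equivalent to $x$, and move it into sorted order as a vector $P'$. Put
\[
c_1=\bot,\qquad c_{i+1}=b_i\wedge(c_i\vee P'_i).
\]
Then $c_i$ says that some earlier position with the same label belongs to $P'$. Move the vector $(P'_i\wedge c_i)_i$ back to obtain a set $Q_0\subseteq P$. For each earlier round $s$ of the block, let $Q_s$ consist of all but the first of the triples of $P$ whose second component is in $U_s$. Each $Q_s$ costs $O(\nu)$.

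Let $Q$ be the union of $Q_0$ and the $Q_s$. By \eqref{eq:block}, every triple of $Q$ collides with another triple of $P$, and of any two colliding triples of $P$ at least one is in $Q$. If $Q\neq\emptyset$, take its first element, and find a partner in $P$ by operations (i)--(iii). The round costs $O(\nu L)$.
\end{proof}

The output node of $D_\phi$ says that the run has not failed and that, after round $4\nu$, no clause (N) has equal labels on $a_j$ and $b_j$ for all $j$. This test has size $O(nL)$.

\begin{proposition}\label{prop:size}
$D_\phi$ has size $O(n^2\log n)$ and theory size $O(n^2)$, and it is computable in polynomial time.
\end{proposition}

\begin{proof}
There are $4\nu$ rounds, each of size $O(nL)$ and theory size $O(n)$. There are $\lceil4\nu/L\rceil$ blocks, each adding $O(\nu L^2)$ connectives. Every part is written down directly from $\phi$ and the sorting network.
\end{proof}

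\begin{remark}
The networks of \cite{AKS} have very large constants. Batcher's networks \cite{Bat}, with $O(\nu\log^2\nu)$ comparators, give size $O(n^2\log^2n)$ and the same theory size.
\end{remark}

\section{Correctness and Completeness Proofs}\label{sec:correct}

By Lemma~\ref{lem:cover}, we have to relate acceptance to extendability. In one direction, a solution of $\phi$ in an extension justifies every step of the run. In the other, the classes left without a value serve as the new elements of an extension.

\begin{lemma}\label{lem:run}
A maximal run accepts iff the point is extendable.
\end{lemma}

\begin{proof}
Suppose that $\cN$ extends $\cM$ and that an assignment $\cI$, with $\cI(\uz)=\ua$, satisfies $\phi$ in $\cN$. For a clause $C$ of the form (D), interpret $g_C$ on $\cN$ so that in both of its rows the arguments are mapped to the target. This is possible because $\cI$ satisfies $C$. For a row $\rho=(g;a_1,\dots,a_h;a)$ and $0\le j<h$, let $\cI(\rho_j)$ be the formal sequence $\langle g,\cI(a_1),\dots,\cI(a_j)\rangle$.

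In every triple $(u,v,w)$, the object $\cI(w)$ is obtained from $\cI(u)$ and $\cI(v)$ in the same way: append $\cI(v)$ to $\cI(u)$, and evaluate in $\cN$ if the head now has all its arguments. We claim that throughout the run
\[
x\sim y\text{ implies }\cI(x)=\cI(y),\qquad\text{and}\qquad \val(x)=\cI(x)\text{ whenever $x$ has a value}.
\]
Indeed, in Rule (2) we have $\cI(w)=\cI(w')$, and in Rule (1) we have $m=\cI(a)$ because $\cM$ is a substructure of $\cN$. So only classes with the same image under $\cI$ are merged. If both have values, they coincide by the injectivity of $\val$, and the merge does not fail. In case (1.ii) the target has no value, since that value would be $m$. Thus the run does not fail. It accepts because $\cI$ satisfies the clauses (N).

Conversely, suppose that the run accepts. At all times, every triple is componentwise equivalent to a live triple, since Rule (2) makes the removed triple componentwise equivalent to one that stays live. The last state has no collision. So in that state, any two triples with equivalent first and second components have equivalent third components. By induction along the rows we obtain:
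\begin{equation}\label{eq:rows}
\text{rows with the same head and equivalent arguments have equivalent targets.}
\end{equation}

Let $|\cN|$ be the disjoint union of $|\cM|$ and the set of classes without a value. Let $\cI(x)$ be $\val(x)$ if this is defined, and the class of $x$ otherwise. Since $\val$ is injective,
\begin{equation}\label{eq:inj}
\cI(x)=\cI(y)\quad\text{iff}\quad x\sim y.
\end{equation}
Every instruction whose arguments have values has been executed, and its target has its result as value. In particular $\cI(\uz)=\ua$.

Let $f^{\cN}$ agree with $f^{\cM}$ on tuples from $|\cM|$. This satisfies the literals (F) whose arguments all have values. For each other literal (F), put $f^{\cN}(\cI(a_1),\dots,\cI(a_h))=\cI(a)$. These tuples are not in $|\cM|^h$, and the definitions are compatible by \eqref{eq:rows} and \eqref{eq:inj}. Define $f^{\cN}$ arbitrarily elsewhere. The clauses (D) hold by \eqref{eq:rows} and \eqref{eq:inj}, and the clauses (N) hold by acceptance and \eqref{eq:inj}. So $\cN$ extends $\cM$ and satisfies $\phi$ under $\cI$.
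\end{proof}

\begin{theorem}\label{thm:main}
Given a Horn formula $\phi(\ue,\uz)$ of size $n$, one can compute in polynomial time an $\ite$-DAG for the UI of $\exists\ue\,\phi$ that has theory size $O(n^2)$ and size $O(n^2\log n)$.
\end{theorem}

\begin{proof}
Flatten $\phi$. By its construction and Lemma~\ref{lem:schedule}, $D_\phi$ is true at a point iff the scheduled maximal run accepts there. By Lemmas~\ref{lem:run} and~\ref{lem:cover}, it denotes the UI. The bounds are those of Proposition~\ref{prop:size}.
\end{proof}

\begin{remark}
Function symbols can be eliminated too, within the same bounds: keep their rows and omit their instructions. The proof of Lemma~\ref{lem:run} then treats these symbols like the $g_C$, and defines them on $\cN$ from \eqref{eq:rows}. Extendability now requires $\cN$ to extend $\cM$ only in the retained signature. This is the semantic characterization of the general uniform interpolants of \cite{SS}.
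\end{remark}

\medskip
\noindent\textbf{Removing the Logarithmic Factor}
\smallskip

A \emph{checked DAG} for $\psi(\uz)$ is an $\ite$-DAG with additional propositional leaves $\uxi$ and two outputs, $\ok$ and $\out$. At every point, some valuation of $\uxi$ must make $\ok$ true, and every such valuation must give $\out$ the truth value of $\psi$. Thus $\psi$ is equivalent to both $\exists\uxi\,(\ok\wedge\out)$ and $\forall\uxi\,(\ok\to\out)$. After asserting $\ok$, a solver may use $\out$ in place of $\psi$ with either polarity.

We use the following consequence of the simulations of Gurevich and Shelah \cite{GS} and of Pippenger and Fischer \cite{PF}. Suppose that a random access machine with $O(\log n)$-bit words runs in time $n\log^{O(1)}n$ on inputs of a given length $n\log^{O(1)}n$. Then one can construct in polynomial time a Boolean circuit $B$ of size $n\log^{O(1)}n$ such that the machine accepts $x$ iff $B(x,y)$ is true for some $y$.

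\begin{theorem}\label{thm:checked}
For a Horn formula of size $n$, a checked DAG of size $O(n^2)$ for the UI is computable in polynomial time.
\end{theorem}

\begin{proof}
We let a deterministic machine perform a maximal run while the elements of $\cM$ are kept outside it, in registers and argument slots. The machine issues commands of three kinds: copy register $j$ to slot $i$; compute the result of a given instruction from the slots; do nothing. The $t$-th command writes register $t$ once and for all, with the result in the second case and with $z_0$ otherwise. The machine is then told the least index of a register holding the same element, and it uses this index as the name of the element. An instruction with $h$ arguments takes $h+1$ commands. So a fixed number $T=O(n)$ of commands suffices, each of $O(\log n)$ bits.

The machine needs time $O(n\log^2n)$, by the method of \cite{DST}. It keeps a table from names to valued items, and for each instruction it counts the arguments without a value. Each live triple is either on a worklist or in a balanced search tree, keyed by the classes of its first two components. A triple taken from the worklist is inserted in the tree or, if its key is present, removed by Rule (2). The weight of a class is the number of its items plus the number of their occurrences in triples. A union relabels the lighter class and moves the live triples touching it to the worklist. Each item or occurrence lies in the lighter class $O(\log n)$ times, which gives the time bound.

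Let $\uxi$ contain the bits of a list of $T$ commands. The DAG executes this list, with term nodes as registers and slots, and computes the answers in binary. Conversion between an index and a singleton set, in either direction, takes $O(n)$ connectives. So each command has size $O(n)$, as in Subsection~\ref{subsec:round}, and this part has size $O(n^2)$.

Given $\phi$, the commands and the answers, a clocked machine checks in time $O(n\log^2n)$ that each command is the one issued in response to the previous answers. By induction on $t$, only the commands of the true run pass this check. Let $B^+$ and $B^-$ be circuits as above for ``the check succeeds and the run accepts'' and ``the check succeeds and the run does not accept'', and add their auxiliary inputs to $\uxi$. Put $\ok=B^+\vee B^-$ and $\out=B^+$. Lemmas~\ref{lem:run} and~\ref{lem:cover} finish the proof.
\end{proof}

\medskip
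\noindent\textbf{Other Inputs and Outputs}
\smallskip

\begin{theorem}\label{thm:upper}
Let $\phi$ be any quantifier-free formula of size $n$. The UI of $\exists\ue\,\phi$ has an $\ite$-DAG of size $2^{O(n)}$. It can also be written as an ordinary formula in disjunctive normal form of length $2^{O(n\log n)}$.
\end{theorem}

\begin{proof}
Listing the truth assignments to its atoms, write $\phi$ as a disjunction of at most $2^n$ constraints of size $O(n)$. A point is extendable for a disjunction iff it is extendable for some disjunct. So the first claim follows from Theorem~\ref{thm:main}, and it suffices to prove the second for a flat Horn formula.

Fix a deterministic order for applying the rules. The point then affects the run only through the \emph{outcomes} of Rule (1), that is, which class has value $m$, if any. There are at most $(\nu+1)^\nu$ sequences of outcomes.

Along one such sequence, attach to each valued class an ordinary term in $\uz$ denoting its value. The result of an instruction is denoted by $z$, or by $f$ applied to the terms of its arguments. An outcome is then expressed by one equality, or by at most $\nu$ disequalities, between this term and the terms of the valued classes. By induction on the run, a point produces the sequence iff it satisfies all of these $O(\nu^2)$ literals.

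An instruction with $h$ arguments multiplies the greatest length of a term by at most $h+1\le2^h$, and it is executed at most once. So all terms have length $2^{O(n)}$. The disjunction over the accepting sequences is the UI, and it has length $(\nu+1)^\nu2^{O(n)}=2^{O(n\log n)}$.
\end{proof}

Fixpoint tests in model checking compare UIs. Theorem~\ref{thm:main} reduces such a comparison to one satisfiability query of polynomial size. The hardness of that query is inherent in the problem.

\begin{corollary}
Deciding, for Horn formulae $\phi$ and $\phi'$, whether the UI of $\exists\ue\,\phi$ entails the UI of $\exists\ue'\,\phi'$ is coNP-complete. It is coNP-hard already for constraints.
\end{corollary}

\begin{proof}
Entailment fails iff $D_\phi\wedge\neg D_{\phi'}$ is satisfiable. To test this in NP, guess the truth values of the atoms. They determine all formula nodes and resolve all $\ite$ nodes. Check that the output is true, and check the resulting constraint by congruence closure.

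For hardness, take propositional clauses $K_1,\dots,K_m$ over $x_1,\dots,x_k$. Use parameters $p_i,q_i,r_i$, and let $\phi$ be $\bigwedge_i q_i\neq r_i$. Say that $x_i$ is \emph{on} if $p_i=q_i$, and that $\neg x_i$ is on if $p_i=r_i$. Let $\phi'$ contain $u_0\neq u_m$ and, for each occurrence of $x_i$ in $K_j$, the literals $f(e,p_i)=u_{j-1}$ and $f(e,q_i)=u_j$ with a new variable $e$. For occurrences of $\neg x_i$ use $r_i$ in place of $q_i$. The $u_j$ and the new variables are quantified.

If every clause has a literal that is on, then $\phi'$ forces $u_0=u_m$ and the point is not extendable for $\phi'$. If $K_j$ has none, give $u_0,\dots,u_{j-1}$ one new value, give $u_j,\dots,u_m$ another, and give the variables $e$ further distinct new values. Then $f$ can be defined as required. Under $\phi$ no two opposite literals are both on, and every truth assignment is realized at some point. So entailment fails iff the clauses are satisfiable.
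\end{proof}

\section{Lower Bounds}\label{sec:lower}

All formulae in this section have one quantified variable $e$, one binary symbol $f$, and length $O(k)$. Each proof exhibits two points that the UI separates and a small DAG does not.

\subsection{The Number of Atoms}

We use the adversary argument for element distinctness. Let
\[
\alpha_k:=\bigwedge_{i=1}^k f(e,p_i)=q_i.
\]

\begin{theorem}\label{thm:quadlower}
Every $\ite$-DAG, and every checked DAG, for the UI of $\exists e\,\alpha_k$ has at least $\binom k2$ atoms.
\end{theorem}

\begin{proof}
Let $\cM$ have $2k+1$ elements: distinct values for the parameters, denoted by the same letters, and one more element $c$. Let every function be constant with value $c$. This point is extendable, by taking a new element for $e$. In the case of a checked DAG, fix a valuation of $\uxi$ that makes $\ok$ true.

If there are fewer than $\binom k2$ atoms, there are $i\neq j$ such that no atom compares the values $p_i$ and $p_j$. Let $\mu$ be the endomorphism of $\cM$ that sends $p_j$ to $p_i$ and fixes the other elements. Reassign the parameter $p_j$ to the element $p_i$. By induction over the DAG, the new value of each term node is the image under $\mu$ of its old value, and each formula node keeps its value. For atoms this holds because $\mu$ identifies no pair other than $\{p_i,p_j\}$. So the outputs are unchanged. But the new point is not extendable, since $p_i=p_j$ and $q_i\neq q_j$ hold there. This contradicts Lemma~\ref{lem:cover}.
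\end{proof}

\subsection{The Number of Terms}

Let $\cT$ be the term algebra on a set of generators that includes $s$ and $t$. For a sequence $\sigma=(c_1,\dots,c_k)$ of generators, with $k\geq1$, put
\[
w_0=s,\qquad w_j=f(c_j,w_{j-1}),\qquad w_\sigma=w_k.
\]
Let $\cT_\sigma$ be obtained from $\cT$ by changing one entry of the table of $f$: the value at $(c_k,w_{k-1})$ becomes $t$.

\begin{lemma}\label{lem:hidden}
Fix values for the parameters. If an $\ite$-DAG has different truth values in $\cT$ and in $\cT_\sigma$, then one of its application nodes has value $w_\sigma$ in $\cT$.
\end{lemma}

\begin{proof}
Otherwise no node applies $f$ to $(c_k,w_{k-1})$ in $\cT$. By induction, all nodes then have the same values in the two structures.
\end{proof}

The next constraint describes $k$ maps $x\mapsto f(a_i,x)$. Equalities between the parameters $p_i$ and $q_j$ can connect them in any order. Let
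\[
\beta_k:=\; f(e,q_0)=s\;\wedge\; f(e,p_0)=t\;\wedge\;\bigwedge_{i=1}^k f(a_i,f(e,p_i))=f(e,q_i).
\]

\begin{theorem}\label{thm:plainlower}
Every plain DAG for the UI of $\exists e\,\beta_k$ has at least $k!$ application nodes. Hence plain DAGs and strings need size $2^{\Omega(n\log n)}$ in the worst case, already for constraints.
\end{theorem}

\begin{proof}
Take as generators the parameters $s,t,a_1,\dots,a_k,p_0,\dots,p_k$, each assigned to itself. Let $\pi$ be a permutation of $\{1,\dots,k\}$, put $\pi(0)=\pi(k+1)=0$, and let $\sigma=(a_{\pi(1)},\dots,a_{\pi(k)})$. Assign $q_{\pi(j)}$ to $p_{\pi(j+1)}$ for $0\le j\le k$.

If $\beta_k$ holds in an extension of $\cT$, then $f(e,q_{\pi(j)})=w_j$ for $0\le j\le k$, by induction on $j$. For $j=k$ this gives $t=f(e,p_0)=w_\sigma$, which is false. So the point in $\cT$ is not extendable.

The point in $\cT_\sigma$ is extendable. Add a new element $e$, and put $f(e,p_0)=t$ and $f(e,p_{\pi(j)})=w_{j-1}$ for $1\le j\le k$. Then $f(e,q_0)=s$. The conjunct with index $\pi(j)$ becomes $f(a_{\pi(j)},w_{j-1})=w_j$ for $j<k$, and $f(a_{\pi(k)},w_{k-1})=t$ for $j=k$. All of these hold in $\cT_\sigma$.

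By Lemmas~\ref{lem:cover} and~\ref{lem:hidden}, some application node has value $w_\sigma$ in $\cT$. In a plain DAG this node stands for an ordinary term, and its value is that term with each $q_i$ replaced by some $p_j$. No $p_j$ occurs in $w_\sigma$, so the term is $w_\sigma$ itself. Different permutations therefore give different nodes.
\end{proof}

\begin{remark}
The theorem applies to both output formats of \cite{GGK}. The tableaux algorithm returns a plain DAG. The conditional algorithm describes the UI as a conjunction with one formula $\phi_\delta$ for each conditional DAG $\delta$. On $\beta_k$, each $\phi_\delta$ is built from $O(k^2)$ flat terms, so it has $O(k^2)$ distinct terms once the definitions in $\delta$ are substituted. Hence $\Omega(k!/k^2)$ conditional DAGs are needed, however they are chosen.
\end{remark}

When the input has disjunctions, even $\ite$ does not give polynomial size. Let
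\[
\gamma_k:=\; f(e,p_0)=s\;\wedge\; f(e,p_k)=t\;\wedge\;\bigwedge_{i=1}^k\;\bigvee_{c\in\{a,b\}} f(e,p_i)=f(c,f(e,p_{i-1})).
\]

\begin{theorem}\label{thm:explower}
Every $\ite$-DAG for the UI of $\exists e\,\gamma_k$ has at least $2^k$ application nodes.
\end{theorem}

\begin{proof}
Take all parameters as generators, each assigned to itself. The point in $\cT$ is not extendable, because $\gamma_k$ forces $t=w_\sigma$ for some $\sigma\in\{a,b\}^k$. For each such $\sigma$ the point in $\cT_\sigma$ is extendable: add a new element $e$, with $f(e,p_j)=w_j$ for $j<k$ and $f(e,p_k)=t$. By Lemma~\ref{lem:hidden}, each of the $2^k$ elements $w_\sigma$ is the value of an application node at one and the same point in $\cT$.
\end{proof}

The three proofs also work for a symbol $g$ of arity greater than two. Read $f(x,y)$ as $g(x,y,s,\dots,s)$, where for $\alpha_k$ the parameter $s$ is new and has value $c$. For unary signatures, plain DAGs for the UIs of constraints are computable in polynomial time by \cite{CGG} and \cite[Remark~3.4]{GGK}. We obtain the following dichotomy.

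\begin{corollary}
Over a given signature, the UIs of constraints have plain DAGs of polynomial size iff no function symbol has arity greater than one. Otherwise their worst-case size is $2^{\Theta(n\log n)}$.
\end{corollary}

\section{Conclusions}\label{sec:concl}

Uniform interpolants of Horn formulae in \EUF can be computed in polynomial time, as DAGs whose terms may be defined by cases. The number of terms and atoms produced is optimal up to a constant factor (Theorems~\ref{thm:main} and~\ref{thm:quadlower}), and so is the total size of the checked DAGs of Theorem~\ref{thm:checked}. Forbidding definitions by cases raises the worst-case size to $2^{\Theta(n\log n)}$, and allowing arbitrary quantifier-free inputs raises it to $2^{\Theta(n)}$ (Theorems~\ref{thm:upper}, \ref{thm:plainlower} and~\ref{thm:explower}).

One gap remains. For Horn inputs, the worst-case total size of an $\ite$-DAG without propositional leaves lies between $\Omega(n^2)$ and $O(n^2\log n)$, and we have not determined it. Our construction handles all class labels in every round, and avoiding this seems to need a new idea about Boolean circuits for congruence closure. We have not implemented the algorithm, so its practical behaviour relative to the algorithms of \cite{GGK} is also open.

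\end{document}
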